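\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Can a spinning black hole keep its horizon in phantom cyclic cosmology?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclic models with a phantom turnaround rely on dark energy to remove
the black holes of each cycle. Test-fluid calculations for
Schwarzschild holes have indicated that it fails to do so. We show that
the answer changes once the hole rotates. We use the full Einstein
equations with an axisymmetric, non-rotating fluid, and assume no form
for the metric or the equation of state. We prove that no trapped or
marginally trapped surface surrounds a hole of spin $J$ on a comoving
slice of an expanding universe if the density on it exceeds
$\rho_J\simeq6.8\times10^{-3}/|J|$. The constant is optimal. For a
phantom scalar whose expansion rate and equation-of-state parameter stay
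bounded, the threshold is passed in a finite proper time. The peak
effective density of the cyclic model exceeds $\rho_J$ whenever
$|J|\gtrsim0.033\,\hbar$. For astrophysical holes $\rho_J$ is so small
that quantum gravity plays no role.
\end{abstract}

\maketitle

A universe that expands and contracts forever \cite{Tolman} has to
dispose of its black holes, which would otherwise accumulate from one
cycle to the next. Phantom dark energy \cite{Caldwell}, with
$w=p/\rho<-1$, offers a way to do this, since it evades the area
theorem. In the models of Refs.~\cite{Brown,Baum} the phantom density
grows until it reaches a critical value $\rho_c$, where the expansion
turns around. Brown, Freese and Kinney \cite{Brown} estimated from a
balance of forces that a hole of mass $M$ is pulled apart on the way,
at $\rho\sim M^{-2}$. (We set $G=c=1$.)

Accretion calculations did not support this estimate. Zhang
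\cite{Zhang} combined the rate of Babichev, Dokuchaev and Eroshenko
\cite{BDE} with the effective density and pressure of the cyclic model.
He found that the mass may fall to a minimum and then recover its
initial value at the turnaround. Sun \cite{Sun} used the unmodified
density and pressure, and found a monotonic decrease to a Planck-mass
remnant. A similar remnant appears in braneworld variants \cite{Rudra}.
In all these treatments phantom accretion leaves a black hole at the
turnaround.

These calculations neglect the gravity of the fluid, as Zhang pointed
out, and they also neglect rotation. Backreaction has been studied in
spherical symmetry, with special metrics \cite{Gao} and numerically
\cite{GG}. Rotating holes have been evolved numerically through a bounce
\cite{CER}, and treated in a phantom universe with a test fluid
\cite{JMGD}. Babichev and collaborators \cite{BCDE,BDEreview} observed
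that a hole which loses mass at fixed charge or spin becomes extremal in
a finite time. They also noted that the test-fluid approximation fails
there, and that backreaction might save the horizon.

We show in this paper that backreaction does not save the apparent
horizon of a spinning hole, and we find the sharp density above which
that horizon cannot exist. The main observation is that a phantom fluid,
although it violates the null energy condition, has positive energy
density and no momentum density on its own rest slices. On those slices
the theory of marginally trapped surfaces can still be used.

Our tools are the existence theorem of Andersson and Metzger \cite{AM}
and the area--angular momentum inequality of Gabach Cl\'ement, Reiris
and Simon \cite{GRS}. The latter was stated for a cosmological constant
plus matter obeying the dominant energy condition. Phantom energy does
not obey that condition, so we derive the version we need. Simon
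\cite{Simon} earlier combined the existence theorem with a bound on
charge, to restrict mergers at fixed cosmological constant. Related
bounds on the area alone are given in Refs.~\cite{HSN,SILS,Senovilla}.

The background obeys the Friedmann equation suggested by loop quantum
cosmology \cite{APS} and by braneworlds \cite{SS},
\begin{equation}
H^2=\frac{8\pi}{3}\rho_{\rm eff},\qquad
\rho_{\rm eff}=\rho_c\,x(1-x),\qquad x=\frac{\rho}{\rho_c}.
\label{fried}
\end{equation}
Reference~\cite{Zhang} reads this as the Einstein equation for an
effective fluid with pressure $p_{\rm eff}=p(1-2x)-\rho x$, and obtains
\begin{equation}
M=\frac{M_0}{1+CM_0},\qquad C\propto\sqrt{\rho_c\,x(1-x)}.
\label{zhang}
\end{equation}
We keep the Einstein equations and drop the test-fluid approximation:
\begin{equation}
G_{\mu\nu}=8\pi\left[(\epsilon+P)u_\mu u_\nu+Pg_{\mu\nu}\right].
\label{einstein}
\end{equation}
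No relation between $\epsilon$ and $P$ is imposed. They may stand for
$(\rho_{\rm eff},p_{\rm eff})$ or, when $x\ll1$, for $(\rho,p)$. The
metric and the fluid are smooth and axisymmetric, and the rotational
Killing vector $\eta$ has period $2\pi$. Every flow line comes from an
initial slice on which the fluid does not rotate, $u\cdot\eta=0$, and
on which the hole has an axisymmetric horizon with spin $J\ne0$.

Let $g$ and $K$ be the metric and extrinsic curvature of a spacelike
slice, with the sign for which $K=Hg$ in the background. A closed
surface $S$ in the slice, with outward unit normal $\nu$, has outgoing
null expansion
\begin{equation}
\theta_+=\mathrm{div}_S\,\nu+\mathrm{tr}_S K .
\end{equation}
We call $S$ trapped if $\theta_+<0$ everywhere on it, and marginally
trapped if $\theta_+=0$. The ingoing expansion is unrestricted.

By a \emph{shell} we mean a compact, rotation-invariant spacelike
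hypersurface $\Sigma\simeq[0,1]\times S^2$, with the standard rotation
action, that has two properties. Its spheres can be deformed to the
initial horizon through invariant spheres, and $\theta_+>0$ on its outer
boundary. The second property holds if that boundary lies in the
expanding Friedmann region, where a sphere of radius $r$ has
$\theta_+=2(H+1/r)$. The inner boundary may lie as deep as the smooth
spacetime allows. A closed embedded surface in the interior of $\Sigma$
\emph{surrounds the hole} if it bounds a region together with the outer
boundary. We call that region its exterior. Such a surface need not be
connected or axisymmetric.

We first check that the spin cannot change. For an invariant sphere,
\begin{equation}
J(S)=\frac{1}{8\pi}\oint_S K(\eta,\nu)\,dA
\label{komar}
\end{equation}
is the Komar integral of $\eta$. The conservation law
$\nabla_\mu(T^{\mu\nu}\eta_\nu)=0$ reduces to $\nabla_\mu(qu^\mu)=0$,
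where $q=(\epsilon+P)\,u\cdot\eta$. This is a linear homogeneous
equation along each flow line, so $q$ remains zero. Then
Eq.~(\ref{einstein}) gives
\begin{equation}
R^\mu{}_\nu\eta^\nu=4\pi(\epsilon-P)\eta^\mu .
\end{equation}
By Stokes' theorem, the difference between two Komar integrals is
proportional to the flux of this vector through a hypersurface joining
the two spheres. An invariant hypersurface is tangent to $\eta$, and so
the flux vanishes. Hence $J(S)=J$ for every invariant sphere that
surrounds the hole, in every shell.

The fluid enters the geometry of a shell through the constraints
\begin{equation}
\begin{split}
16\pi\mu&={}^{(3)}\!R+(\tr K)^2-|K|^2,\\
8\pi j&=\mathrm{div}\,[K-(\tr K)g].
\end{split}
\label{constraints}
\end{equation}
Only the combination $\mu_-=\mu-|j|$ will matter. If the fluid moves
with speed $v$ relative to the slice, then
$\mu=\epsilon+(\epsilon+P)v^2/(1-v^2)$ and
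$|j|=|\epsilon+P|\,v/(1-v^2)$. On a comoving slice, therefore,
$\mu_-=\epsilon$ whatever the pressure. On a tilted slice, with
$P=w\epsilon$, $w<-1$ and $\epsilon>0$,
\begin{equation}
\mu_-=\epsilon\,\frac{1-|w|v}{1-v}.
\label{tilt}
\end{equation}
This is positive for all $v<1/|w|$, so the argument is not tied to one
slicing.

Suppose now that a shell contains a trapped surface $S$ surrounding the
hole. We apply the following theorem to the exterior of $S$
(Ref.~\cite{AM}, Theorems 1.1 and 1.3; see also \cite{Eichmair}).
Consider compact three-dimensional data $(g,K)$ with $\theta_+<0$ on the
inner boundary and $\theta_+>0$ on the outer one. Then the interior
contains a smooth embedded surface $S_*$ with $\theta_+=0$, which
separates the two boundaries and encloses every other separating surface
with $\theta_+\le0$. No energy condition is required. Each component of
$S_*$ is stable, meaning that the linearization of $\theta_+$ has a
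nonnegative principal eigenvalue. Indeed, an unstable component could be
pushed outward to give $\theta_+<0$.

The surface $S_*$ is axisymmetric even if $S$ is not. Let $\Omega$ be
the exterior of $S_*$, and let $\gamma$ be a small rotation. The surface
$\gamma S_*$ still lies outside $S$ and has $\theta_+=0$, so
$\Omega\subset\gamma\Omega$. The same holds for $\gamma^{-1}$. Thus
$\Omega$ is invariant under small rotations, and hence under all
rotations.

Next regard $\Sigma$ as a ball with a smaller ball removed. Each
component of $S_*$ bounds a compact region in the large ball. The
component of $\Omega$ that touches the outer boundary is the complement
of finitely many disjoint such regions, and one of them contains the
removed ball. We call its boundary $S_0$ the apparent horizon of the
hole. It is connected, orientable and invariant. It meets the axis,
because the axis joins the two boundaries of $\Sigma$. Its Euler
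characteristic equals the number of zeros of $\eta$ on it, and is
therefore positive. So $S_0$ is a sphere, and $J(S_0)=J$.

Under a displacement $\psi\nu$ of $S_0$, the expansion changes at the
rate \cite{AMS,AM}
\begin{equation}
\begin{split}
L\psi={}&-\Delta\psi+2X\cdot D\psi
+\big[\mathcal K+\mathrm{div}X-|X|^2\\
&-\tfrac12|\chi|^2-8\pi(\mu+j\cdot\nu)\big]\psi .
\end{split}
\end{equation}
Here $D$, $\Delta$ and the Gauss curvature $\mathcal K$ refer to $S_0$,
$X$ is the tangential part of $K(\nu,\cdot)$, and $\chi$ is the null
second fundamental form. The principal eigenfunction $\psi$ is positive
and unique up to scale, so it is axisymmetric. Stability gives
$L\psi\ge0$. Dividing by $\psi$ and setting $Y=X-D\ln\psi$, we find
\begin{equation}
\mathrm{div}\,Y-|Y|^2+\mathcal K\ge8\pi\mu_- .
\end{equation}
Following Ref.~\cite{JRD}, we multiply by $\alpha^2$, where $\alpha$ is
any smooth axisymmetric function, and integrate by parts. Put
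$\omega=K(\eta,\nu)=Y\cdot\eta$. Since $D\alpha$ is orthogonal to
$\eta$, completing the square gives
\[
-2\alpha D\alpha\cdot Y-\alpha^2|Y|^2
\le|D\alpha|^2-\alpha^2\omega^2/|\eta|^2 .
\]
It follows that
\begin{equation}
\oint\left(|D\alpha|^2+\mathcal K\alpha^2\right)dA
\ge\oint\alpha^2\left(\frac{\omega^2}{|\eta|^2}+8\pi\mu_-\right)dA .
\label{stab}
\end{equation}

Let the area of $S_0$ be $4\pi R^2$. Any smooth axisymmetric metric on
the sphere can be written as \cite{AEPV}
\begin{equation}
R^2\left[\frac{dz^2}{f(z)}+f(z)\,d\varphi^2\right],
\qquad -1\le z\le1,
\end{equation}
where regularity at the poles requires $f(\pm1)=0$ and
$f'(\pm1)=\mp2$. In these coordinates
\begin{equation}
\mathcal K=-\frac{f''}{2R^2},\quad |\eta|^2=R^2f,\quad
J=\frac{R^2}{4}\int_{-1}^1\omega\,dz .
\end{equation}
The left side of (\ref{stab}), divided by $2\pi$, becomes after two
integrations by parts
\begin{equation}
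\begin{split}
&\int_{-1}^1\left(f\alpha'^2-\tfrac12f''\alpha^2\right)dz\\
&\qquad=\alpha(1)^2+\alpha(-1)^2-\int_{-1}^1f\alpha\alpha''\,dz .
\end{split}
\end{equation}
The test functions of Refs.~\cite{JRD,GRS} depend on $f$ and lead to a
variational problem. We avoid that problem by taking
\begin{equation}
\alpha=\sqrt{1+bz^2},\qquad b>0,
\end{equation}
for which $\alpha\alpha''=b/\alpha^2$. Then (\ref{stab}) reads
\[
2(1+b)\ge\int_{-1}^1\left(\frac{bf}{\alpha^2}
+\frac{\alpha^2\omega^2}{f}+8\pi R^2\alpha^2\mu_-\right)dz .
\]
The first two terms in the integrand add up to at least
$2\sqrt b\,|\omega|$. The unknown shape $f$ drops out, and for every
$b>0$
\begin{equation}
1+b\ge\frac{4\sqrt b\,|J|}{R^2}
+4\pi R^2\int_{-1}^1(1+bz^2)\mu_-\,dz .
\label{master}
\end{equation}

Assume that $\mu_-\ge\epsilon_0\ge0$ on $S_0$, and put
$\lambda=8\pi\epsilon_0R^2$. Equation~(\ref{master}) gives
\[
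(1-\lambda)+b(1-\lambda/3)\ge4\sqrt b\,|J|/R^2 .
\]
Taking $b$ small shows that $\lambda<1$. The choice
$b=(1-\lambda)/(1-\lambda/3)$ then yields
\begin{equation}
|J|\le\frac{R^2}{2}\sqrt{(1-\lambda)(1-\lambda/3)} .
\label{window}
\end{equation}
This is the inequality of Ref.~\cite{GRS}, with the cosmological
constant replaced by $8\pi\epsilon_0$. After multiplication by
$8\pi\epsilon_0$, its right side depends only on $\lambda$. On $[0,1]$
it is largest where $2\lambda^2-6\lambda+3=0$, that is, at
$\lambda=(3-\sqrt3)/2$. Consequently
\begin{equation}
\epsilon_0\le\rho_J\equiv\frac{k}{8\pi|J|},\qquad
k=\frac{3-\sqrt3}{4\cdot12^{1/4}}\simeq0.1703 .
\label{rhoJ}
\end{equation}

For a spinning hole, Eq.~(\ref{window}) takes the place of the mass law
(\ref{zhang}). It confines $R^2$ to an interval contained in
$2|J|\le R^2<1/(8\pi\epsilon_0)$. As the density grows the interval
narrows from both ends, and at $\epsilon_0=\rho_J$ it closes on the
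value $R^2=2\cdot12^{1/4}|J|$. A horizon with macroscopic spin therefore
never approaches the Planckian sizes found in Refs.~\cite{Zhang,Sun}.

An uneven density helps the hole very little. Suppose only that
$\mu_-\ge0$ on $S_0$. Let $\langle\mu_-\rangle$ be its area average, and
put $\bar\lambda=8\pi R^2\langle\mu_-\rangle$. We drop the term $bz^2$
in (\ref{master}). Small $b$ gives $\bar\lambda<1$, and
$b=1-\bar\lambda$ gives $|J|\le\frac12R^2(1-\bar\lambda)^{1/2}$. The
maximum of $\frac12\bar\lambda(1-\bar\lambda)^{1/2}$ is $1/(3\sqrt3)$,
so
\begin{equation}
\langle\mu_-\rangle\le\frac{1}{24\sqrt3\,\pi|J|}\simeq1.13\,\rho_J .
\label{mean}
\end{equation}

So far we have excluded trapped surfaces when $\mu_->\rho_J$. We can
also exclude surfaces that expand slowly. Take a shell on which
$\mu_-\ge\epsilon_0>\rho_J$. Choose positive constants $\Theta$ and
$\theta_0$ such that $\tr K\le\Theta$ on the shell and
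$\theta_+\ge\theta_0$ on its outer boundary. They exist by compactness.
Define
\begin{equation}
h_*=\min\left\{\theta_0,\ \frac{8\pi(\epsilon_0-\rho_J)}{\Theta}\right\}>0 .
\label{hstar}
\end{equation}
Suppose that $\theta_+<h_*$ everywhere on some surrounding surface $S$.
Pick a constant $h$ with $0<h<h_*$ and $\theta_+<h$ on $S$, and make the
standard shift
\begin{equation}
\tilde K=K-\tfrac12hg .
\end{equation}
For the data $(g,\tilde K)$ we have $\tilde\theta_+=\theta_+-h$, which
is negative on $S$ and positive on the outer boundary. The integral
(\ref{komar}) is unchanged, because $\eta\cdot\nu=0$ on an invariant
surface. Equations~(\ref{constraints}) give $\tilde j=j$ and
\begin{equation}
\tilde\mu_-=\mu_--\frac{h\,\tr K}{8\pi}+\frac{3h^2}{32\pi}
\ge\epsilon_0-\frac{h\Theta}{8\pi}>\rho_J .
\label{shift}
\end{equation}
The derivation of (\ref{rhoJ}) used only the data on the shell, their
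symmetry and the value of (\ref{komar}). It therefore applies to
$(g,\tilde K)$, and contradicts (\ref{shift}). This proves our main
result.

\emph{Theorem. In an axisymmetric solution of Eq.~(\ref{einstein}) with
a non-rotating fluid, let a black hole have initial spin $J\ne0$. On any
shell with $\mu_-\ge\epsilon_0>\rho_J$, every surface surrounding the
hole has a point at which $\theta_+\ge h_*$. In particular, no trapped
or marginally trapped surface surrounds the hole on a comoving shell
whose density exceeds $\rho_J$.}

This is the sense in which the hole is torn up. Such a shell cannot even
contain a cross section of a stationary or slowly evolving horizon. With
the background values $\epsilon_0=3H^2/8\pi$, $\Theta=3H$ and
$\theta_0\ge2H$, Eq.~(\ref{hstar}) gives $h_*=H(1-\rho_J/\epsilon_0)$,
which soon approaches the Hubble rate.

The threshold cannot be lowered for any value of $w$. Let
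$0<\epsilon_0<\rho_J$ and $\Lambda=8\pi\epsilon_0$. Kerr--de Sitter black
holes exist with every spin $|J|<k/\Lambda$ \cite{GRS}. In such a
spacetime, take a shell that starts just inside the future event horizon
and ends far beyond the future cosmological horizon, where
$\theta_+>0$. It has $\mu=\epsilon_0$ and $j=0$, and it contains a
surrounding surface with $\theta_+=0$. The constraints do not involve
the pressure. These are therefore also exact comoving data for a phantom
fluid with density $\epsilon_0$ and any $w$.

We can now compare $\rho_J$ with the densities reached in a cycle. The
effective density in (\ref{fried}) peaks at $\rho_c/4$, which exceeds
$\rho_J$ precisely when
\begin{equation}
|J|>J_c=\frac{k}{2\pi\rho_c}.
\end{equation}
For the value $\rho_c\simeq0.82\rho_{\rm pl}$ used in Ref.~\cite{Zhang},
$J_c\simeq0.033\,\hbar$. Taken at face value, the effective description
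thus puts even one quantum of spin over the limit. The inequality
$\rho_{\rm eff}>\rho_J$ holds for
$|2x-1|<(1-J_c/|J|)^{1/2}$. For macroscopic $J$ this covers almost all
of $0<x<1$, including the stage at which Eq.~(\ref{zhang}) has the hole
start to grow again. Writing $|J|=a_*M_0^2$ and restoring units,
\begin{equation}
\rho_J\simeq\frac{4.2\times10^{15}}{a_*}
\left(\frac{M_\odot}{M_0}\right)^2{\rm g\,cm^{-3}} .
\end{equation}
For $M_0=10M_\odot$ and $a_*=0.1$ this is about $10^{-79}\rho_c$. At
such a density the difference between $\rho$ and $\rho_{\rm eff}$, on
which Refs.~\cite{Zhang} and \cite{Sun} disagree, is negligible. The
scaling $\rho_J\propto M_0^{-2}$ is the one anticipated in
Ref.~\cite{Brown}, but the coefficient is fixed by the spin.

The theorem refers to the local density, and one should ask whether the
density near the hole can lag behind the cosmic value $\bar\rho$.
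Consider first an irrotational fluid with constant $w<-1$, at $x\ll1$.
Let $N$ be the lapse of the comoving slices, normalized to unity in the
Friedmann region. On each slice the Euler equation reads
$dP=-(\epsilon+P)\,d\ln N$, and it integrates exactly to
\begin{equation}
\epsilon=\bar\rho\,N^{-(1-1/|w|)} .
\end{equation}
A gravitational redshift, $N<1$, only raises the density. By the
theorem, a horizon can be present only if
$N\ge(\bar\rho/\rho_J)^{|w|/(|w|-1)}$ somewhere on the shell. For
$w=-1.1$ and $\bar\rho=10\rho_J$, local clocks would already have to run
$10^{11}$ times faster than cosmic time.

For a phantom scalar field we need no assumption about the lapse. Let
$\phi$ be axisymmetric, with potential $V$ and timelike gradient
$\nabla_\mu\phi=-su_\mu$, where $s>0$. It is a fluid of the form
(\ref{einstein}), with $u\cdot\eta=0$ and
\begin{equation}
\epsilon=V-\tfrac12s^2,\qquad P=-V-\tfrac12s^2 .
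\label{scalar}
\end{equation}
Its comoving slices are the level sets of $\phi$. The field equation
$\Box\phi=-V'$ becomes
\begin{equation}
u\cdot\nabla s=V'-s\,\tr K .
\label{climb}
\end{equation}
Let $s\ge s_0>0$ on the initial slice $\phi=\phi_0$. Suppose that
$V'\ge\beta>0$ and $\tr K\le\Theta$ for $\phi_0\le\phi\le\phi_1$.
Equation~(\ref{climb}) gives $u\cdot\nabla s\ge\beta-\Theta s$, and hence
$s\ge s_*=\min\{s_0,\beta/\Theta\}$ along every flow line. An observer
with any four-velocity $U$ measures
$d\phi/d\tau=-s\,u\cdot U\ge s_*$. Finally, if $P\ge w_0\epsilon$ on the
slice $\phi=\phi_1$ for some constant $w_0<-1$, then (\ref{scalar})
gives $\epsilon\ge2V(\phi_1)/(1-w_0)$ on that whole slice. The theorem
now has the following consequence.

\emph{Corollary. Under these conditions, let
$V(\phi_1)>\frac12(1-w_0)\rho_J$. Then no shell in the slice
$\phi=\phi_1$ contains a trapped or marginally trapped surface
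surrounding the hole. No observer, however close to the hole, spends a
proper time longer than $(\phi_1-\phi_0)/s_*$ between the slices
$\phi=\phi_0$ and $\phi=\phi_1$.}

If the potential is high enough, the hole can avoid this outcome only if
the local expansion rate or $w$ runs away, or if the smooth evolution
breaks down first. We have not proved a global existence theorem that
rules out these alternatives.

There are other limits to what has been shown. The theorem concerns
trapped surfaces and apparent horizons. An event horizon depends on the
whole future, and it can outlive an apparent horizon, as happens during
contraction in Ref.~\cite{CER}. We do not decide whether a singularity
becomes visible, or whether the remains of the hole collapse again after
the turnaround. Axial symmetry is essential to the proof, since
nonaxisymmetric radiation can carry away angular momentum. We have also
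neglected Hawking radiation. The sign of $\mu_-$ matters: matter with
negative energy density can produce horizons with $R^2<2|J|$
\cite{BLM}. Lastly, for $|J|\le J_c$ the background never exceeds the
threshold, so our argument does not exclude the behavior (\ref{zhang})
for an exactly spherical hole.

To summarize, a non-rotating phantom fluid cannot change the spin of an
axisymmetric black hole, while its growing density lowers the largest
spin that a horizon can carry. The two facts become incompatible above
$\rho_J=k/(8\pi|J|)$. This threshold is sharp, it includes the
backreaction in full, and it does not depend on the equation of state.
The survival of horizons up to the turnaround, inferred from spherical
test-fluid accretion, therefore does not extend to spinning holes
immersed in the growing phantom density.

\end{document}
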